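\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Par}{\mathrm{par}}
\newcommand{\Seq}{\mathrm{seq}}
\newcommand{\Sup}{\mathrm{sup}}
\newcommand{\Gen}{\mathrm{gen}}
\newcommand{\Cdef}{\mathcal{C}_{\mathrm{def}}}
\newcommand{\Cind}{\mathcal{C}_{\mathrm{ind}}}
\newcommand{\ket}[1]{|#1\rangle}
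\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Error exponents of channel discrimination\\ with indefinite causal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Discriminating two channels is a basic task of quantum information theory, and its difficulty is measured by the exponential rates at which the error probabilities decay with the number of uses. Querying a channel in a superposition of causal orders can lower the error for a fixed number of uses. However, it does not improve the Stein exponent, and it has remained open whether it improves the Chernoff or Hoeffding exponent. We show that it improves both, already for channels from a bit to a qubit, where adaptivity is useless. For classical--quantum channels, superposed orders can multiply the Chernoff exponent by any factor below $2$, and no process without causal order gains more than $2$. With $m$ inputs, the optimal factor in the limit of large exponents is $1+\cos(\pi/(m+1))$. For the Hoeffding exponent, the factor is unbounded. These results follow from a geometric description of the achievable exponents, in which giving up causal order exchanges a convex hull with an intersection.
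\end{abstract}

\section{Introduction}
\label{sec:intro}

Error exponents quantify how quickly two hypotheses become distinguishable under repeated observation. Given $n$ copies of one of two quantum states $\rho$ and $\sigma$, the smallest probability of guessing wrongly decays at the rate\footnote{Logarithms are natural. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $\one=(1,1)$.}
\begin{equation}
 C(\rho,\sigma)=-\log\inf_{0<s<1}\Tr\rho^s\sigma^{1-s},
\end{equation}
known as the quantum Chernoff exponent~\cite{audenaert,nussbaum}. When the hypotheses are channels, the experimenter must also decide how to connect the $n$ uses. They can be probed in parallel, or adaptively, with each input depending on the earlier outputs. Adaptivity does not change the exponents of classical channels~\cite{hayashi} or of classical--quantum channels~\cite{wilde,salek}, although it can do so for channels with quantum inputs~\cite{harrow,salek}.

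Quantum theory also admits strategies in which the uses have no definite order~\cite{switch,oreshkov}. Bavaresco, Murao and Quintino~\cite{bavaresco} showed that, with two uses, these can outperform every adaptive strategy. Kurdzia{\l}ek \emph{et al.}~\cite{kurdzialek} proved that the analogous advantage of superposed orders in metrology disappears asymptotically, and they listed the asymptotic analysis of channel discrimination as an open question. Zhu and Wang~\cite{zhu} recently showed that there is no advantage in the Stein regime, where only one of the two errors has to decay exponentially. We address the regime in which both do.

Let $\cN$ and $\cM$ be channels from $A=\mathbb C^m$ to $B=\mathbb C^d$, where $d\geq2$. The Choi operator of $\cN$ is $J_\cN=\sum_{x,x'=0}^{m-1}\ket x\bra{x'}\otimes\cN(\ket x\bra{x'})$. We consider the following four classes of strategies~\cite{combs,bavaresco,liu}.

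\begin{definition}[Testers]
\label{def:testers}
A tester with $n$ slots is a pair $(T_0,T_1)$ of positive semidefinite operators on $(A\otimes B)^{\otimes n}$. Its class is determined by its \emph{process} $W=T_0+T_1$.
\begin{enumerate}
\item \textbf{Parallel.} $W=\tau\otimes I_{B_1\cdots B_n}$ for a state $\tau$ on $A_1\cdots A_n$.
\item \textbf{Sequential.} $W=V\otimes I_{B_n}$, where $\Tr_{A_n}V$ is a sequential process with $n-1$ slots. The process with no slots is the number $1$.
\item \textbf{Superposed.} $W$ is a convex combination of sequential processes with permuted slots.
\item \textbf{General.} $\Tr[W(J_1\otimes\cdots\otimes J_n)]=1$ for all Choi operators $J_1,\ldots,J_n$ of channels.
\end{enumerate}
The error probabilities of the tester are $\alpha=\Tr T_1J_\cN^{\otimes n}$ and $\beta=\Tr T_0J_\cM^{\otimes n}$.
\end{definition}

Each class contains the preceding one. Sequential testers describe all adaptive protocols with quantum memory~\cite{combs}. Superposed testers also have a physical implementation: a quantum register controls the order in which the slots are used, and it is included in the final measurement~\cite{wechs,bavaresco,liu}.

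For a class $S\in\{\Par,\Seq,\Sup,\Gen\}$, let $\cR_S$ be the set of pairs $r=(r_0,r_1)\in\mathbb R^2$ for which some sequence of testers in $S$ has $\alpha\leq e^{-nr_0+o(n)}$ and $\beta\leq e^{-nr_1+o(n)}$. The Chernoff and Hoeffding exponents of the class are
\begin{equation}
 E_S=\sup\{t:t\one\in\cR_S\},\qquad H_S(r_0)=\sup\{r_1:(r_0,r_1)\in\cR_S\}.
\end{equation}

In this work, we show that $\cR_\Sup$ can be strictly larger than $\cR_\Seq$, and we determine the largest gap for classical--quantum channels. For these channels we prove that
\begin{equation}
 \sup\frac{E_\Sup}{E_\Seq}=\sup\frac{E_\Gen}{E_\Seq}=2,
 \qquad
 \sup\frac{H_\Sup(r_0)}{H_\Seq(r_0)}=+\infty .
\end{equation}
For $m$ inputs and a fixed output dimension, the optimal Chernoff ratio in the limit of large exponents is
\begin{equation}
 \gamma_m:=1+\cos\frac{\pi}{m+1}
\end{equation}
(see Theorem~\ref{th:advantage}). The gap persists on an open set of pairs of quantum channels.

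The gap has a geometric origin. Each input $x$ determines a set $U_x\subset\mathbb R^2$, which records the probabilities of outcomes compatible with both hypotheses. Sequential and superposed testers are limited, respectively, by
\begin{equation}
\label{eq:two-sets}
 \Cdef:=\bigcap_x\conv U_x
 \qquad\text{and}\qquad
 \Cind:=\conv\bigcap_xU_x .
\end{equation}
Both limits are attained up to explicit corrections, the second provided that some input produces two nearly orthogonal pure states (see Proposition~\ref{prop:definite} and Theorem~\ref{th:region}).

Section~\ref{sec:definite} treats definite causal order, and Section~\ref{sec:virtual} introduces our main tool, virtual measurements. Sections~\ref{sec:sufficient} and~\ref{sec:necessary} give sufficient and necessary conditions for a pair of exponents to be achievable without causal order. Section~\ref{sec:indefinite} derives the main theorems and relates them to known results.

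\section{The set of exponents with definite causal order}
\label{sec:definite}

In this section, we describe the exponents of parallel and sequential testers for classical--quantum channels. Salek, Hayashi and Winter~\cite{salek} determined them exactly. We need only a coarser statement, and we prove it directly because the same argument will later apply to general testers.

A pair of channels is \emph{classical--quantum} if
\begin{equation}
 J_\cN=\sum_x\proj x\otimes\rho_x,\qquad J_\cM=\sum_x\proj x\otimes\sigma_x .
\end{equation}
For such pairs we always assume that $\rho_x\sigma_x\neq0$ for every $x$, since otherwise one use discriminates perfectly. Fix orthonormal eigenbases, so that $\rho_x=\sum_i\lambda_{x,i}\proj{\psi_{x,i}}$ and $\sigma_x=\sum_j\mu_{x,j}\proj{\phi_{x,j}}$. The Nussbaum--Szko{\l}a distributions~\cite{nussbaum} on the $d^2$ \emph{outcomes} $o=(i,j)$ are
\begin{equation}
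 p_x(o)=\lambda_{x,i}|\langle\phi_{x,j}|\psi_{x,i}\rangle|^2,\qquad
 q_x(o)=\mu_{x,j}|\langle\phi_{x,j}|\psi_{x,i}\rangle|^2 .
\end{equation}
They satisfy $\sum_op_x(o)^sq_x(o)^{1-s}=\Tr\rho_x^s\sigma_x^{1-s}$ for $0<s<1$. We call an outcome \emph{ambiguous} if both of its probabilities are positive. The sets in~\eqref{eq:two-sets} are
\begin{equation}
 U_x:=\bigl\{(a,b):p_x(o)\geq e^{-a}\text{ and }q_x(o)\geq e^{-b}\text{ for some }o\bigr\}.
\end{equation}

Each $U_x$, and hence $\bigcap_xU_x$, is a nonempty finite union of quadrants $(a,b)+[0,\infty)^2$ with $a,b\geq0$. We call such a set a \emph{staircase}. For a staircase $U$ and a point $r$, write
\begin{equation}
 h_U(s):=\min_{(a,b)\in U}\bigl(sa+(1-s)b\bigr),\qquad r[s]:=sr_0+(1-s)r_1 .
\end{equation}
By separation and the continuity of $h_U$,
\begin{equation}
\label{eq:separation}
 r\notin\conv U\quad\Longleftrightarrow\quad r[s]<h_U(s)\ \text{ for some }s\in(0,1).
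\end{equation}

Achievability rests on the following inequality.

\begin{lemma}[Audenaert \emph{et al.}~\cite{audenaert}]
\label{lem:audenaert}
For positive semidefinite $P,Q$ and $s\in(0,1)$, there is a projector $\Lambda$ with $\Tr P(I-\Lambda)+\Tr Q\Lambda\leq\Tr P^sQ^{1-s}$.
\end{lemma}

Taking $P=e^{nr_0}\rho_x^{\otimes n}$ and $Q=e^{nr_1}\sigma_x^{\otimes n}$, we obtain
\begin{equation}
\label{eq:parallel}
 r[s]\leq-\log\Tr\rho_x^s\sigma_x^{1-s}\ \text{ for some $x$ and $s\in(0,1)$}\quad\Longrightarrow\quad r\in\cR_\Par .
\end{equation}

For the converse, we let an adversary answer every input with an ambiguous outcome. A \emph{response rule} assigns to each string $\bx=(x_1,\ldots,x_n)$ and each slot $t$ an ambiguous outcome $o_t(\bx)$ of the input $x_t$. The rule is \emph{causal} if each function $o_t$ depends only on $x_1,\ldots,x_t$, and \emph{local} if it depends only on $x_t$.

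\begin{lemma}[Response rules]
\label{lem:response}
Consider a sequential tester with a causal response rule, or a general tester with a local response rule. Let $p_*=\min_\bx\prod_tp_{x_t}(o_t(\bx))$ and $q_*=\min_\bx\prod_tq_{x_t}(o_t(\bx))$. Then
\begin{equation}
 \sqrt{\alpha/p_*}+\sqrt{\beta/q_*}\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S_t(\bx)$ be operators on $B$ of unit trace, not necessarily Hermitian, whose dependence on $\bx$ is causal in the first case and local in the second. We claim that
\begin{equation}
\label{eq:normalisation}
 \sum_\bx\Tr\Bigl[W\bigotimes_{t=1}^n\bigl(\proj{x_t}\otimes S_t(\bx)\bigr)\Bigr]=1 .
\end{equation}
In the first case, write $W=V\otimes I_{B_n}$. The trace over $B_n$ removes $S_n$, and the sum over $x_n$ then replaces $V$ by $\Tr_{A_n}V$. The claim follows by induction. In the second case, the left-hand side is $\Tr[W\bigotimes_t\Psi_t]$ with $\Psi_t=\sum_x\proj x\otimes S_t(x)$. Every operator of unit trace is a complex affine combination of states. Hence each $\Psi_t$ is a complex affine combination of Choi operators of channels, and the claim follows by multilinearity.

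Write $o_t(\bx)=(i_t,j_t)$ and define
\begin{equation}
 \ket{\psi_\bx}=\bigotimes_t\ket{x_t}\ket{\psi_{x_t,i_t}},\qquad
 \ket{\phi_\bx}=\bigotimes_t\ket{x_t}\ket{\phi_{x_t,j_t}},\qquad
 z_\bx=\langle\phi_\bx|\psi_\bx\rangle\neq0 .
\end{equation}
We apply~\eqref{eq:normalisation} with $S_t$ of the three forms $\proj\psi$, $\proj\phi$ and $\ket\psi\bra\phi/\langle\phi|\psi\rangle$. This gives
\begin{equation}
 \sum_\bx\bra{\psi_\bx}W\ket{\psi_\bx}=\sum_\bx\bra{\phi_\bx}W\ket{\phi_\bx}=\sum_\bx\frac{\bra{\phi_\bx}W\ket{\psi_\bx}}{z_\bx}=1 .
\end{equation}
The vectors $\psi_\bx$ are orthonormal eigenvectors of $J_\cN^{\otimes n}$ with eigenvalues at least $p_*/|z_\bx|^2$. Since $0\leq T_1\leq W$, the Cauchy--Schwarz inequality yields
\begin{equation}
 \sum_\bx\frac{|\bra{\phi_\bx}T_1\ket{\psi_\bx}|}{|z_\bx|}
 \leq\Bigl(\sum_\bx\bra{\phi_\bx}T_1\ket{\phi_\bx}\Bigr)^{1/2}\Bigl(\sum_\bx\frac{\bra{\psi_\bx}T_1\ket{\psi_\bx}}{|z_\bx|^2}\Bigr)^{1/2}
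 \leq\sqrt{\frac{\alpha}{p_*}} .
\end{equation}
Exchanging the roles of $\psi$ and $\phi$ bounds the same sum for $T_0$ by $\sqrt{\beta/q_*}$. The two sums add up to at least $1$.
\end{proof}

\begin{proposition}[Exponents with definite order]
\label{prop:definite}
For a classical--quantum pair, no interior point of $\Cdef$ belongs to $\cR_\Seq$. Conversely, if $r+(2\log d)\one\notin\Cdef$, then $r\in\cR_\Par$.
\end{proposition}

\begin{proof}
The second statement follows from~\eqref{eq:separation} and~\eqref{eq:parallel}, because $\Tr\rho_x^s\sigma_x^{1-s}\leq d^2e^{-h_{U_x}(s)}$.

For the first, suppose that $r-2\zeta\one\in\Cdef$ with $\zeta>0$. For each $x$, there is a distribution on the ambiguous outcomes under which the mean of $(-\log p_x,-\log q_x)$ is at most $r-2\zeta\one$ in both coordinates. Fix an infinite sequence of ambiguous outcomes with these limiting frequencies, and answer the $j$-th occurrence of $x$ with its $j$-th term. This rule is causal. It has $p_*\geq e^{-n(r_0-\zeta)-O(1)}$ and $q_*\geq e^{-n(r_1-\zeta)-O(1)}$, so Lemma~\ref{lem:response} shows that $r\notin\cR_\Seq$.
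\end{proof}

\section{Virtual measurements}
\label{sec:virtual}

In this section, we develop the tools for constructing superposed testers. We will not choose the positive operators $T_0$ and $T_1$ directly. Instead, we split the process into two non-Hermitian parts. One part is small when multiplied by the Choi operators of $\cM$ on the left, and the other when multiplied by those of $\cN$ on the right.

\subsection{Definition of a virtual measurement}

We call an operator on $A\otimes B$ \emph{null} if it has the form $Y\otimes I_B$ with $\Tr Y=0$. A null operator has zero trace against the Choi operator of every channel. The next definition lets each outcome be represented by two operators that differ by a null one. In particular, the two representatives may use different inputs.

\begin{definition}[Virtual measurement]
\label{def:virtual}
A virtual measurement with $R$ outcomes consists of $R$ pairs of operators $F_i,F_i'$ on $A\otimes B$ such that $\sum_iF_i-I/m$ and all the differences $F_i-F_i'$ are null. Its \emph{size} is
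\begin{equation}
 K:=mR\,\max\Bigl\{1,\ \max_i\|F_i\|,\ \max_i\|F_i'\|,\ \Bigl\|\sum_iF_i\Bigr\|\Bigr\}.
\end{equation}
For a pair of channels and $s\in(0,1)$, we set
\begin{equation}
 \hat p_i:=\|F_i'J_\cN^{1/2}\|_2^2,\qquad \hat q_i:=\|J_\cM^{1/2}F_i\|_2^2,\qquad
 \Theta_s:=\sum_i\bigl(\hat p_i^{\,s}\hat q_i^{\,1-s}\bigr)^{1/2}.
\end{equation}
\end{definition}

\subsection{The virtual measurement of a classical--quantum pair}

The following construction uses the best input at each threshold and takes differences between consecutive thresholds. This is where the intersection of the staircases appears.

\begin{proposition}
\label{prop:virtual}
Every classical--quantum pair has a virtual measurement of size $K\leq(md)^5$ such that, with $U=\bigcap_xU_x$,
\begin{equation}
 \Theta_s^2\leq4m^2d^6e^{-h_U(s)}\qquad\text{for all }s\in(0,1).
\end{equation}
\end{proposition}

\begin{proof}
For a set $\mathcal O$ of outcomes, define
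\begin{equation}
 N_x(\mathcal O):=\proj x\otimes\sum_{(i,j)\in\mathcal O}\ket{\phi_{x,j}}\langle\phi_{x,j}|\psi_{x,i}\rangle\bra{\psi_{x,i}} .
\end{equation}
The full set of outcomes gives $\proj x\otimes I_B$, and the summands are orthogonal in the Hilbert--Schmidt inner product. Therefore,
\begin{equation}
\label{eq:weights}
 \|N_x(\mathcal O)\|\leq\sqrt d,\qquad
 \|N_x(\mathcal O)J_\cN^{1/2}\|_2^2=p_x(\mathcal O),\qquad
 \|J_\cM^{1/2}N_x(\mathcal O)\|_2^2=q_x(\mathcal O).
\end{equation}

Let $t_1<\cdots<t_M$ be the distinct positive values among all the $q_x(o)$, so that $M\leq md^2$, and put $t_0=0$. For $j=1,\ldots,M+1$, define
\begin{equation}
 \mathcal O_{x,j}:=\{o:q_x(o)\leq t_{j-1}\},\qquad
 f_j:=\min_x\,\max\{p_x(o):o\notin\mathcal O_{x,j}\},
\end{equation}
where an empty maximum is zero. The numbers $f_j$ are nonincreasing. Let $x_j$ attain the minimum, and set
\begin{equation}
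 P_j:=N_{x_j}(\mathcal O_{x_j,j}),\qquad Q_j:=\proj{x_j}\otimes I_B-P_j .
\end{equation}
We also set $P_0=0$ and $Q_0=\proj0\otimes I_B$. For $j=0,\ldots,M$, take
\begin{equation}
 F_j:=P_{j+1}-P_j,\qquad F_j':=Q_j-Q_{j+1}.
\end{equation}
Then $F_j-F_j'=(P_{j+1}+Q_{j+1})-(P_j+Q_j)$ is null, and $\sum_jF_j=\proj{x_{M+1}}\otimes I_B$. This is a virtual measurement of size at most $2m(md^2+1)\sqrt d\leq(md)^5$.

By~\eqref{eq:weights} and the triangle inequality, $\hat q_0=0$, while $\hat q_j\leq4d^2t_j$ and $\hat p_j\leq4d^2f_j$ for $1\leq j\leq M$. If $f_j>0$, then every input has an outcome with $p_x(o)\geq f_j$ and $q_x(o)\geq t_j$. This means that $(-\log f_j,-\log t_j)\in U$. In all cases $f_j^st_j^{1-s}\leq e^{-h_U(s)}$, and so $\Theta_s\leq2dMe^{-h_U(s)/2}$.
\end{proof}

\subsection{Phase references}

The operators of a virtual measurement are not positive, so they can enter a process only with a small coefficient. We therefore need an operator of small norm that has the same matrix element as the identity between the two hypotheses.

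\begin{definition}[Phase reference]
\label{def:reference}
Let $\rho=\cN(\proj0)$ and $\sigma=\cM(\proj0)$. A phase reference is a decomposition $I_B=Z+G_0+G_1$ into operators of norm at most $2$. Its parameters are
\begin{equation}
 c:=\|Z\|,\qquad
 \eta:=\max\bigl\{\|\sigma^{1/2}G_0\|_2,\ \|G_1\rho^{1/2}\|_2,\ \|Z^\dagger\rho^{1/2}\|_2\bigr\}.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:reference}
If $\rho$ and $\sigma$ are pure and $\Tr\rho\sigma=\varepsilon\leq1/2$, then there is a phase reference with $c\leq2\sqrt\varepsilon$ and $\eta=0$.
\end{lemma}

\begin{proof}
Choose a basis in which the two state vectors are $\ket0$ and $\ket\phi=\sqrt\varepsilon\ket0+\sqrt{1-\varepsilon}\ket1$. With $c=\sqrt{\varepsilon/(1-\varepsilon)}$, take
\begin{equation}
 Z=c\ket1\bra0,\qquad G_0=(\ket0-c\ket1)\bra0,\qquad G_1=I-\proj0 .
\end{equation}
Then $\bra\phi G_0=0$ and $G_1\ket0=Z^\dagger\ket0=0$.
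\end{proof}

\subsection{From decompositions to tests}

The last ingredient turns a non-Hermitian decomposition of the identity into a measurement. It is related to Li's bound on the error probability in terms of overlaps of eigenspaces~\cite{li}. We can afford a factor of the dimension, which permits a short proof.

\begin{lemma}
\label{lem:test}
Let $P,Q$ be positive semidefinite operators on a space of dimension $D$, and let $L_0+L_1=I$. There is a projector $\Lambda$ with
\begin{equation}
 \Tr P(I-\Lambda)+\Tr Q\Lambda\leq5D\bigl(\|L_1P^{1/2}\|_2^2+\|Q^{1/2}L_0\|_2^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $g=\|L_1P^{1/2}\|_2^2$, and let $\Pi$ be the spectral projector of $P$ for the eigenvalues larger than $4g$. Then $\|L_1\Pi\|\leq1/2$, so $\|L_0v\|\geq\|v\|/2$ for every $v$ in the range of $\Pi$. Let $\Lambda$ project onto the range of $L_0\Pi$. We can write $\Lambda=L_0Y$ with $\|Y\|\leq2$, which gives $\Tr Q\Lambda\leq4\|Q^{1/2}L_0\|_2^2$. Moreover, $(I-\Lambda)\Pi=(I-\Lambda)L_1\Pi$, and hence
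\begin{equation}
 \Tr P(I-\Lambda)\leq\|(I-\Lambda)\Pi P^{1/2}\|_2^2+\Tr P(I-\Pi)\leq g+4Dg .
\end{equation}
Adding the two bounds proves the lemma.
\end{proof}

\section{Sufficient conditions for the exponents}
\label{sec:sufficient}

In this section, we show that a superposed tester can implement a virtual measurement at the price of a few extra slots. The result applies to arbitrary quantum channels.

\bigskip
\noindent\textbf{Proof idea.} We repeat the virtual measurement on $\ell$ slots and apply a likelihood-ratio test to the string of outcomes. Strings assigned to $\cN$ are represented by the operators $F_i$, and the others by the operators $F_i'$. The resulting operator is neither positive nor causally ordered, since the representative in each slot depends on the whole string. However, it differs from a parallel process by a sum of products, each containing a null factor. Moving this factor to the last slot makes the sum causally ordered, and averaging over the orders undoes the move. The phase reference then makes the sum small enough to preserve positivity.

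\begin{proposition}
\label{prop:sufficient}
Let $\cN$ and $\cM$ be channels with a virtual measurement of size $K$ and a phase reference with parameters $c$ and $\eta$. Let $s\in(0,1)$, $\delta\in(0,1]$ and $r\in\mathbb R^2$ satisfy
\begin{align}
 K(6c^{1/3})^\delta&<1,\label{eq:cond1}\\
 (md)^2\,\Theta_s^2\,e^{(1+\delta)r[s]}&<1,\label{eq:cond2}\\
 (md)^2K^2(6\eta^{1/3})^{2\delta}\,e^{(1+\delta)\max\{r_0,r_1\}}&<1.\label{eq:cond3}
\end{align}
Then $r\in\cR_\Sup$.
\end{proposition}

\begin{proof}
We use $n=k+\ell$ slots, where $k=\lceil\delta\ell\rceil$ and $\ell$ is large. Other values of $n$ are covered by ignoring one slot. The first $k$ slots receive the input $\ket0$. We omit the corresponding factor $\proj0^{\otimes k}$ from the tester and work on $B^{\otimes k}\otimes(A\otimes B)^{\otimes\ell}$. The error probabilities are then $\alpha=\Tr T_1S_\cN$ and $\beta=\Tr T_0S_\cM$, where
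\begin{equation}
 S_\cN=\rho^{\otimes k}\otimes J_\cN^{\otimes\ell},\qquad S_\cM=\sigma^{\otimes k}\otimes J_\cM^{\otimes\ell}.
\end{equation}

\medskip
\noindent\textbf{Step 1: The virtual test.}
For a string $w$ of $\ell$ outcomes, let $F_w$ and $F_w'$ be the corresponding tensor products, and let $\hat p_w$ and $\hat q_w$ be the products of the weights. Let $\mathcal W$ be the set of strings with $e^{nr_1}\hat q_w\leq e^{nr_0}\hat p_w$, and define
\begin{equation}
 \Omega_0:=\sum_{w\in\mathcal W}F_w,\qquad\Omega_1:=\sum_{w\notin\mathcal W}F_w' .
\end{equation}
Both operators are invariant under permutations of the $\ell$ slots. The triangle inequality and $\min\{a,b\}\leq a^sb^{1-s}$ give
\begin{equation}
\label{eq:virtual-test}
 e^{nr_1/2}\|(J_\cM^{1/2})^{\otimes\ell}\Omega_0\|_2+e^{nr_0/2}\|\Omega_1(J_\cN^{1/2})^{\otimes\ell}\|_2\leq e^{nr[s]/2}\,\Theta_s^\ell .
\end{equation}

\medskip
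\noindent\textbf{Step 2: Moving the null factors.}
Let $W_0=(I/m)^{\otimes\ell}$ and $\Delta=\Omega_0+\Omega_1-W_0$. Then
\begin{equation}
 \Delta=\sum_{w\notin\mathcal W}(F_w'-F_w)+\Bigl(\sum_iF_i\Bigr)^{\otimes\ell}-(I/m)^{\otimes\ell}.
\end{equation}
We expand each of these at most $R^\ell+1$ differences by replacing one tensor factor at a time. This produces $\ell$ product operators per difference. Each has one null factor of norm at most $2K/(mR)$, and its other factors have norm at most $K/(mR)$. In every product, exchange the null factor with the factor in the last slot, and call the resulting sum $\widetilde\Delta$. It satisfies
\begin{equation}
\label{eq:moved}
 \widetilde\Delta=\Delta'\otimes I_{B_n},\qquad \Tr_{A_n}\Delta'=0,\qquad\|\widetilde\Delta\|\leq4\ell(K/m)^\ell
\end{equation}
for some operator $\Delta'$. Since $\Delta$ is permutation invariant, the average of $\widetilde\Delta$ over all permutations of the $\ell$ slots equals $\Delta$. In particular, $\Delta$ obeys the same norm bound.

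\medskip
\noindent\textbf{Step 3: The reference slots.}
Expand $I=(Z+G_0+G_1)^{\otimes k}$ into $3^k$ products. Let $X$ be the sum of those with at least $k/3$ factors $Z$. Among the others, let $Y_0$ be the sum of those with at least $k/3$ factors $G_0$, and let $Y_1$ be the sum of the rest. Each product in $Y_1$ has at least $k/3$ factors $G_1$. All factors have norm at most $2$, so $c,\eta\leq2$ and
\begin{equation}
\label{eq:reference-bounds}
\begin{gathered}
 \|X\|\leq(6c^{1/3})^k,\\
 \|(\sigma^{1/2})^{\otimes k}Y_0\|_2,\quad\|Y_1(\rho^{1/2})^{\otimes k}\|_2,\quad\|X^\dagger(\rho^{1/2})^{\otimes k}\|_2\ \leq\ (6\eta^{1/3})^k .
\end{gathered}
\end{equation}
By~\eqref{eq:cond1} and~\eqref{eq:moved}, we have $\|X\|\leq1$ and $m^\ell\|X\|\|\widetilde\Delta\|\to0$.

\medskip
\noindent\textbf{Step 4: The process.}
Define
\begin{equation}
 \widetilde W:=I\otimes W_0+X\otimes\widetilde\Delta+X^\dagger\otimes\widetilde\Delta^\dagger .
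\end{equation}
For large $\ell$, Step~3 gives $\widetilde W\geq\frac12m^{-\ell}I$. By~\eqref{eq:moved}, $\widetilde W=V\otimes I_{B_n}$ with $\Tr_{A_n}V=I\otimes(I/m)^{\otimes(\ell-1)}$, which is a parallel process. Thus $\widetilde W$ is a sequential process. Its average over the permutations of the last $\ell$ slots is the superposed process
\begin{equation}
 W=I\otimes W_0+X\otimes\Delta+X^\dagger\otimes\Delta^\dagger\ \geq\ \tfrac12m^{-\ell}I .
\end{equation}

\medskip
\noindent\textbf{Step 5: The final measurement.}
Since $I=X+Y_0+Y_1$, we have $W=\Gamma_0+\Gamma_1$ with
\begin{equation}
 \Gamma_0:=X\otimes\Omega_0+Y_0\otimes W_0,\qquad
 \Gamma_1:=X\otimes\Omega_1+Y_1\otimes W_0+X^\dagger\otimes\Delta^\dagger .
\end{equation}
We combine~\eqref{eq:virtual-test}, \eqref{eq:moved} and~\eqref{eq:reference-bounds} with $\Tr J_\cN=\Tr J_\cM=m$ to obtain
\begin{align}
 \epsilon_\ell&:=e^{nr_1/2}\|S_\cM^{1/2}\Gamma_0\|_2+e^{nr_0/2}\|\Gamma_1S_\cN^{1/2}\|_2\nonumber\\
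 &\leq e^{nr[s]/2}\,\Theta_s^\ell+6\ell K^\ell(6\eta^{1/3})^k\,e^{n\max\{r_0,r_1\}/2}.
\end{align}
Now apply Lemma~\ref{lem:test} to
\begin{equation}
 P=e^{nr_0}W^{1/2}S_\cN W^{1/2},\qquad Q=e^{nr_1}W^{1/2}S_\cM W^{1/2},\qquad L_a=W^{-1/2}\Gamma_aW^{-1/2}.
\end{equation}
Here
\begin{equation}
 \|L_1P^{1/2}\|_2^2=e^{nr_0}\Tr W^{-1}\Gamma_1S_\cN\Gamma_1^\dagger,\qquad
 \|Q^{1/2}L_0\|_2^2=e^{nr_1}\Tr W^{-1}\Gamma_0^\dagger S_\cM\Gamma_0 ,
\end{equation}
and the sum of these two numbers is at most $2m^\ell\epsilon_\ell^2$. The dimension is $d^k(md)^\ell\leq(md^2)^\ell$. With the projector $\Lambda$ from the lemma, set $T_0=W^{1/2}\Lambda W^{1/2}$ and $T_1=W-T_0$. This is a superposed tester, and
\begin{equation}
 e^{nr_0}\alpha+e^{nr_1}\beta=\Tr P(I-\Lambda)+\Tr Q\Lambda\leq10\,(md)^{2\ell}\epsilon_\ell^2 .
\end{equation}
Since $k=\delta\ell+O(1)$, the right-hand side tends to zero by~\eqref{eq:cond2} and~\eqref{eq:cond3}.
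\end{proof}

\begin{remark}
The process $\widetilde W$ makes its first $n-1$ queries in parallel. In each of the superposed orders, only the last query is adaptive.
\end{remark}

\section{Necessary conditions for the exponents}
\label{sec:necessary}

In this section, we bound the exponents of general testers. As in the duality between processes and no-signalling channels~\cite{ebler,bavaresco}, the bounds come from inserting suitable trace-preserving maps into the slots.

\subsection{Necessary conditions from the staircases}

Without causal order, the response rule of Lemma~\ref{lem:response} cannot keep count of how often each input has occurred. Each slot needs an answer for every input at once.

\begin{proposition}
\label{prop:necessary}
For a classical--quantum pair, no interior point of $\Cind$ belongs to $\cR_\Gen$.
\end{proposition}

\begin{proof}
Suppose that $r-\zeta\one\in\Cind$ with $\zeta>0$. Choose a sequence of points $(a_t,b_t)\in\bigcap_xU_x$ whose running averages converge to $r-\zeta\one$. In slot $t$, answer the input $x$ with an outcome satisfying $p_x(o)\geq e^{-a_t}$ and $q_x(o)\geq e^{-b_t}$. This rule is local, and it has $p_*\geq e^{-n(r_0-\zeta)-o(n)}$ and $q_*\geq e^{-n(r_1-\zeta)-o(n)}$. Lemma~\ref{lem:response} shows that $r\notin\cR_\Gen$.
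\end{proof}

\subsection{Necessary conditions from the fidelity}

The next bound has no additive correction.

\begin{proposition}
\label{prop:fidelity}
Every classical--quantum pair satisfies $E_\Gen\leq2E_\Par$.
\end{proposition}

\begin{proof}
Let $f_x=\|\sigma_x^{1/2}\rho_x^{1/2}\|_1$ and $f=\min_xf_x$. Choose unitaries $V_x$ with $\Tr\rho_x^{1/2}V_x\sigma_x^{1/2}=f_x$, and define
\begin{equation}
 \Psi:=J_\cN^{1/2}\Bigl(\sum_x\proj x\otimes V_x/f_x\Bigr)J_\cM^{1/2}.
\end{equation}
The diagonal blocks of $\Psi$ have unit trace, so~\eqref{eq:normalisation} gives $\Tr W\Psi^{\otimes n}=1$. The middle factor has norm $1/f$. By the Cauchy--Schwarz inequality,
\begin{equation}
 1\leq f^{-n}\sum_{a=0,1}\bigl(\Tr T_aJ_\cN^{\otimes n}\bigr)^{1/2}\bigl(\Tr T_aJ_\cM^{\otimes n}\bigr)^{1/2}\leq f^{-n}\bigl(\sqrt\alpha+\sqrt\beta\bigr).
\end{equation}
Thus $E_\Gen\leq-2\log f$. On the other hand, $\Tr\rho_x^{1/2}\sigma_x^{1/2}\leq f_x$, so $E_\Par\geq-\log f$ by~\eqref{eq:parallel}.
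\end{proof}

\subsection{Necessary conditions for commuting outputs}

Some quantum resource, such as our phase reference, is needed for an advantage. The following statement extends Hayashi's result on adaptive strategies~\cite{hayashi} by the usual change of measure.

\begin{proposition}
\label{prop:classical}
If $\rho_x$ and $\sigma_x$ commute for every $x$, then $\cR_\Gen=\cR_\Par$.
\end{proposition}

\begin{proof}
Choose a common eigenbasis for each input, and regard $p_x$ and $q_x$ as distributions of its label $y$. The set $\cR_\Par$ is closed, so if $r\notin\cR_\Par$, then $r-2\zeta\one\notin\cR_\Par$ for some $\zeta>0$. For every $x$, there is then a distribution $\nu_x$ whose relative entropies satisfy $D(\nu_x\|p_x)\leq r_0-2\zeta$ and $D(\nu_x\|q_x)\leq r_1-2\zeta$. Otherwise, Hoeffding's test on the empirical distribution~\cite{hoeffding} would achieve $r-2\zeta\one$ with the constant input $x$.

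Insert the channel $x\mapsto\nu_x$ into a general tester. The numbers $\bra{\bx,\by}T_a\ket{\bx,\by}\prod_t\nu_{x_t}(y_t)$ form a probability distribution of $(a,\bx,\by)$. For $u>0$, it satisfies
\begin{equation}
 \mathbb E\prod_t\Bigl(\frac{\nu_{x_t}(y_t)}{p_{x_t}(y_t)}\Bigr)^u\leq\Bigl(\max_x\sum_{y:\,\nu_x(y)>0}\nu_x(y)^{1+u}p_x(y)^{-u}\Bigr)^n,
\end{equation}
because a process has trace at most $1$ against a product of subnormalised classical--quantum channels. For small $u$, Markov's inequality shows that $\prod_t\nu_{x_t}(y_t)/p_{x_t}(y_t)\leq e^{n(r_0-\zeta)}$ with probability $1-o(1)$. The same holds for $q$ and $r_1$. Hence $e^{n(r_0-\zeta)}\alpha+e^{n(r_1-\zeta)}\beta\geq1-o(1)$, and $r\notin\cR_\Gen$.
\end{proof}

\section{The set of exponents with indefinite causal order}
\label{sec:indefinite}

We now combine the preceding results. We first describe the achievable pairs of exponents and then determine the largest advantage over sequential testers.

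\subsection{The general form of the achievable region}

\begin{theorem}[Exponents with indefinite order]
\label{th:region}
For a classical--quantum pair, no interior point of $\Cind$ belongs to $\cR_\Gen$. Conversely, let $\kappa=50\log(md)$, and suppose that $\rho_0$ and $\sigma_0$ are pure with $\Tr\rho_0\sigma_0=e^{-L}$ and $L\geq\kappa$. Then
\begin{equation}
\label{eq:region}
 \Bigl(1+\frac\kappa L\Bigr)r+\kappa\one\notin\Cind\quad\Longrightarrow\quad r\in\cR_\Sup .
\end{equation}
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:necessary}. For the second, we apply Proposition~\ref{prop:sufficient} with $\delta=\kappa/L$, the virtual measurement of Proposition~\ref{prop:virtual} and the phase reference of Lemma~\ref{lem:reference}. Since $6c^{1/3}\leq8e^{-L/6}$ and $md\geq2$,
\begin{equation}
 K(6c^{1/3})^\delta\leq8(md)^5e^{-\kappa/6}\leq(md)^{8-50/6}<1,
\end{equation}
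which is~\eqref{eq:cond1}. By~\eqref{eq:separation}, there is $s\in(0,1)$ with $(1+\delta)r[s]+\kappa<h_U(s)$, where $U=\bigcap_xU_x$. The left-hand side of~\eqref{eq:cond2} is therefore at most $4m^4d^8e^{-\kappa}<1$. Condition~\eqref{eq:cond3} holds because $\eta=0$.
\end{proof}

For fixed $m$ and $d$ and exponents of order $L$, the two statements differ only by a bounded shift. In this regime, superposed testers match general testers to leading order.

\subsection{The largest advantage}

To compare the two regions, we use the following geometric fact, proved in the Appendix.

\begin{lemma}
\label{lem:staircases}
Let $U_1,\ldots,U_m$ be staircases and let $t>0$. If $t\one\in\bigcap_x\conv U_x$, then $\gamma_mt\one\in\conv\bigcap_xU_x$.
\end{lemma}

\begin{theorem}[Advantage of indefinite causal order]
\label{th:advantage}
Let $m\geq2$.
\begin{enumerate}
\item Every classical--quantum pair with $m$ inputs and output dimension $d$ satisfies
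\begin{equation}
 E_\Gen\leq\min\bigl\{2E_\Par,\ \gamma_m(E_\Par+2\log d)\bigr\}.
\end{equation}
\item There is a family of classical--quantum pairs with $m$ inputs and qubit outputs, indexed by $L\to\infty$, for which
\begin{equation}
 E_\Par,\,E_\Seq=L+o(1),\qquad E_\Sup,\,E_\Gen=\gamma_mL+O(1).
\end{equation}
\item For every $\xi>0$, there is such a family with two inputs for which, at $r_0=(1+\frac1{2\xi})L$,
\begin{equation}
 H_\Seq(r_0)=L+o(1),\qquad H_\Sup(r_0)\geq\Bigl(1+\frac\xi2\Bigr)L-O(1).
\end{equation}
\end{enumerate}
In particular, over pairs of distinct classical--quantum channels, the supremum of $E_\Sup/E_\Seq$ and that of $E_\Gen/E_\Seq$ both equal $2$, while the ratio of Hoeffding exponents is unbounded.
\end{theorem}

\begin{proof}
\textbf{Step 1: The upper bound.}
The first bound is Proposition~\ref{prop:fidelity}. For the second, let $t>E_\Par+2\log d$. Proposition~\ref{prop:definite} gives $t\one\in\Cdef$, so $\gamma_mt\one\in\Cind$ by Lemma~\ref{lem:staircases}. Theorem~\ref{th:region} then gives $E_\Gen\leq\gamma_mt$.

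\medskip
\noindent\textbf{Step 2: The channels.}
Let $\varepsilon=e^{-L}$, and let $\rho_0,\sigma_0$ be pure qubit states with $\Tr\rho_0\sigma_0=\varepsilon$. Given $\xi_1>\cdots>\xi_{m-1}>0$, put $a_x=1+\xi_x$ and $b_x=1+1/\xi_x$, and define
\begin{equation}
\label{eq:example}
 \rho_x=\diag(1-\varepsilon^{a_x},\varepsilon^{a_x}),\qquad
 \sigma_x=\diag(\varepsilon^{b_x},1-\varepsilon^{b_x}),\qquad 1\leq x\leq m-1 .
\end{equation}
The staircase $U_0$ has the single corner $(L,L)$. For $x\geq1$, the corners of $U_x$ are $(a_xL,0)$ and $(0,b_xL)$, except that each zero is replaced by a number between $0$ and $\varepsilon':=-\log(1-\varepsilon)$. Since $1/a_x+1/b_x=1$, the point $(L+\varepsilon')\one$ belongs to $\Cdef$. Hence no pair in $\cR_\Seq$ has both coordinates larger than $L+\varepsilon'$. On the other hand, using the input $0$ and accepting $\cN$ on the projector $\rho_0^{\otimes n}$ gives $\alpha=0$ and $\beta=e^{-nL}$. This proves the statements about $E_\Par$, $E_\Seq$ and $H_\Seq$.

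Next, set $a_m=b_0=1$. We claim that every $(a,b)\in\bigcap_xU_x$ satisfies
\begin{equation}
\label{eq:corners}
 a\geq a_{i+1}L\quad\text{and}\quad b\geq b_iL\qquad\text{for some }i\in\{0,\ldots,m-1\}.
\end{equation}
Indeed, $a,b\geq L$ because $(a,b)\in U_0$. Let $i$ be the largest index in $\{1,\ldots,m-1\}$ with $a<a_iL$, or $i=0$ if there is none. Then $a\geq a_{i+1}L$, and membership in $U_i$ forces $b\geq b_iL$.

\medskip
\noindent\textbf{Step 3: The Chernoff exponent.}
Let $\omega=\pi/(m+1)$ and choose
\begin{equation}
 \xi_x=\frac{\sin((x+1)\omega)}{\sin(x\omega)}=\cos\omega+\sin\omega\cot(x\omega),
\end{equation}
which is positive and decreasing for $1\leq x\leq m-1$. For $0\leq i\leq m-1$,
\begin{equation}
 a_{i+1}+b_i=2+\frac{\sin((i+2)\omega)+\sin(i\omega)}{\sin((i+1)\omega)}=2\gamma_m .
\end{equation}
By~\eqref{eq:corners}, $\Cind$ lies in the half-plane $a+b\geq2\gamma_mL$. Theorem~\ref{th:region} gives
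\begin{equation}
 E_\Sup\geq\frac{\gamma_mL-\kappa}{1+\kappa/L}\geq\gamma_mL-3\kappa .
\end{equation}
The matching bound on $E_\Gen$ follows from Step~1.

\medskip
\noindent\textbf{Step 4: The Hoeffding exponent.}
Take $m=2$ and $\xi_1=1/\xi$. The two corners in~\eqref{eq:corners} are $((1+1/\xi)L,L)$ and $(L,(1+\xi)L)$. Thus $\Cind$ lies in the half-plane $\xi(a-L)+(b-L)/\xi\geq L$. At $a=r_0$, the boundary of this half-plane has $b=(1+\xi/2)L$. For $r=O(L)$, the correction in~\eqref{eq:region} is $O(1)$, which proves the bound on $H_\Sup$.
\end{proof}

For $m=2$, the pair in Step~3 is particularly simple. One input yields one of two pure states with squared overlap $\varepsilon$. The other reveals the hypothesis through a binary symmetric channel with crossover probability $\varepsilon^2$. Adaptive strategies achieve an error of roughly $\varepsilon^{n}$, whereas superposed orders achieve roughly $\varepsilon^{3n/2}$.

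The advantage requires neither exactly pure outputs nor exactly classical inputs.

\begin{proposition}[Stability]
\label{prop:stability}
For $m\geq2$ and $1\leq\gamma<\gamma_m$, the inequality $E_\Sup>\gamma E_\Seq$ holds on a nonempty open set of pairs of quantum channels from $\mathbb C^m$ to $\mathbb C^2$.
\end{proposition}

\begin{proof}
Take the pair $(\cN,\cM)$ of Step~3 above, with $L$ so large that $t:=\gamma_mL-4\kappa>\gamma E_\Seq(\cN,\cM)$. The proof of Theorem~\ref{th:region} verifies \eqref{eq:cond1}--\eqref{eq:cond3} for $r=t\one$. Keep the virtual measurement and the phase reference fixed. Since $\Theta_s$ and $\eta$ depend continuously on the channels, these strict inequalities hold in a neighbourhood of $(\cN,\cM)$. Therefore, $E_\Sup\geq t$ in this neighbourhood.

For a small $u>0$ and arbitrary channels $\mathcal E_0,\mathcal E_1$, the neighbourhood contains the pair
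\begin{align}
 \cN'&=(1-u)\cN+u\bigl[(1-\varepsilon^{a_1})\mathcal E_0+\varepsilon^{a_1}\mathcal E_1\bigr],\\
 \cM'&=(1-u)\cM+u\bigl[\varepsilon^{b_1}\mathcal E_0+(1-\varepsilon^{b_1})\mathcal E_1\bigr].
\end{align}
One use of $(\cN,\cM)$ simulates one use of $(\cN',\cM')$. With probability $u$, we store the input, query the unknown channel on $\ket1$, measure a bit $y$ and apply $\mathcal E_y$ to the stored input. Otherwise, we use the channel directly. Hence $E_\Seq(\cN',\cM')\leq E_\Seq(\cN,\cM)<t/\gamma$. Finally, the affine map $(\mathcal E_0,\mathcal E_1)\mapsto(\cN',\cM')$ is injective because $\varepsilon^{a_1}+\varepsilon^{b_1}\neq1$. Its image therefore has nonempty interior in the set of pairs of channels.
\end{proof}

\subsection{Error exponents in the literature}
\label{sec:literature}

For classical--quantum channels, Wilde \emph{et al.}~\cite{wilde} showed that adaptivity does not improve the Stein exponent. Salek, Hayashi and Winter~\cite{salek} extended this to the Chernoff and Hoeffding exponents, also by means of the Nussbaum--Szko{\l}a distributions. In particular, they proved that $E_\Seq=E_\Par=\max_xC(\rho_x,\sigma_x)$. Theorem~\ref{th:advantage} shows that this formula depends on the assumption of a definite causal order.

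Chiribella~\cite{chiribella12} showed that superposed orders can perfectly discriminate certain bipartite no-signalling channels in a single query. Bavaresco \emph{et al.}~\cite{bavaresco} separated all four classes of Definition~\ref{def:testers} for two uses of a qubit channel; our superposed testers are called separable there. These results concern a fixed number of uses and do not determine the exponents.

In the Stein regime, parallel and sequential testers have the same exponent for all channels~\cite{fang}, and general testers do no better~\cite{zhu}. Huang and Wilde~\cite{huang} also gave strong converse bounds for general testers in terms of the geometric R\'enyi divergence. Together with~\cite{zhu}, our results answer the question whether superposed orders give an asymptotic advantage in channel discrimination, raised in~\cite{kurdzialek}. They do not for the Stein exponent, and they do for the Chernoff and Hoeffding exponents.

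Two questions are not settled here. Theorem~\ref{th:region} locates the achievable region only up to explicit corrections, so we do not have an exact formula for $E_\Sup$ or $E_\Gen$ for a given pair. We also do not know whether $E_\Gen\leq2E_\Seq$ holds for all channels with quantum inputs.

\appendix[Convex hulls of staircases]

In this appendix, we prove Lemma~\ref{lem:staircases} by reducing it to an eigenvalue bound for tridiagonal matrices. Set $\omega=\pi/(m+1)$. We use three standard facts about matrices with nonnegative off-diagonal entries. The largest real eigenvalue is at least the smallest row sum, it is monotone in the entries, and any positive eigenvector belongs to it. We also use that the adjacency matrix of a path with at most $m$ vertices has largest eigenvalue at most $2\cos\omega$.

\begin{proof}[Proof of Lemma~\ref{lem:staircases}]
By scaling, we may assume that $t=1$. Fix $s\in(0,1)$ and put $\chi=\sqrt{s/(1-s)}$. It suffices to find $(a,b)\in\bigcap_xU_x$ with
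\begin{equation}
\label{eq:goal}
 \chi(a-1)+\chi^{-1}(b-1)\leq2\cos\omega .
\end{equation}
Indeed, multiplying by $\sqrt{s(1-s)}\leq1/2$ gives $sa+(1-s)b\leq\gamma_m$, and the lemma then follows from~\eqref{eq:separation}.

\medskip
\noindent\textbf{Step 1: Two points on each staircase.}
Every boundary point of $\conv U_x$ is a convex combination of two points of $U_x$. Translating such a pair upwards along the diagonal shows that the same is true of $\one$. Consequently, $U_x$ contains two points
\begin{equation}
\label{eq:two-points}
 (1+y_x,1-v_x)\quad\text{and}\quad(1-u_x,1+z_x)
\end{equation}
with $y_x,z_x\geq0$, $u_x,v_x\in[0,1]$ and $y_xz_x=u_xv_x$. If $\one\in U_x$, we take all four numbers to be zero. Otherwise, the two points lie on opposite sides of $\one$ on a line of negative slope, which gives the stated form.

\medskip
\noindent\textbf{Step 2: Points in the intersection.}
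Keep one index for each distinct pair $(y_x,z_x)$ that is maximal in the coordinatewise order. Relabel the kept indices as $1,\ldots,m'$, so that $y_1>\cdots>y_{m'}$ and $z_1<\cdots<z_{m'}$. If $m'=m$, put $u=\min_xu_x$ and $v=\min_xv_x$. Otherwise, put $u=v=0$. Set $z_0=-v$ and $y_{m'+1}=-u$ in the relabelled list. For each $i=0,\ldots,m'$, the point
\begin{equation}
 (1+y_{i+1},\,1+z_i)
\end{equation}
dominates one of the two points~\eqref{eq:two-points} of every staircase. It therefore belongs to $\bigcap_xU_x$.

The values of the left-hand side of~\eqref{eq:goal} at these points are the row sums of the tridiagonal matrix $T$, indexed by $0,\ldots,m'$, with entries
\begin{equation}
 T_{i-1,i}=\chi y_i,\qquad T_{i,i-1}=z_i/\chi,\qquad T_{0,0}=-v/\chi,\qquad T_{m',m'}=-\chi u
\end{equation}
and zeros elsewhere. It remains to show that its largest eigenvalue is at most $2\cos\omega$. Replacing both $T_{i-1,i}$ and $T_{i,i-1}$ by $\sqrt{y_iz_i}=\sqrt{u_iv_i}\leq1$ preserves the characteristic polynomial. If $m'<m$, comparison with a path on $m'+1\leq m$ vertices completes the proof.

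\medskip
\noindent\textbf{Step 3: The case $m'=m$.}
Let $j$ and $k$ be indices with $u_j=u$ and $v_k=v$. In the symmetric matrix, increase every other $u_i$ and every other $v_i$ to $1$. Denote the result by $T(u,v)$, and regard $(u,v)$ as a variable in $[0,1]^2$. Fix $g>2\cos\omega$. By comparison with paths, all proper principal submatrices of $gI-T(u,v)$ are positive definite. By Sylvester's criterion, it suffices to prove that
\begin{equation}
 \Phi(u,v):=\det\bigl(gI-T(u,v)\bigr)>0 .
\end{equation}

The variable $u$ enters $\Phi$ only through the last diagonal entry and the product of the $j$-th pair of off-diagonal entries. Thus $\Phi$ has degree at most two in $u$. If $j=m$, the coefficient of $u^2$ vanishes. Otherwise, it equals $-\chi$ or $-\chi v$ times the principal minor obtained by deleting the indices $j-1$, $j$ and $m$. Hence $\Phi$ is concave in $u$, and in the same way it is concave in $v$. We only need to check the four corners of the square.

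If $uv=0$, an off-diagonal pair vanishes, and $\Phi$ is a product of two proper principal minors. If $u=v=1$, consider
\begin{equation}
 w_i=\chi\sin((i+1)\omega)+\sin(i\omega).
\end{equation}
This sequence is positive for $0\leq i\leq m$. It satisfies $w_{i-1}+w_{i+1}=2w_i\cos\omega$, together with $w_{-1}=-w_0/\chi$ and $w_{m+1}=-\chi w_m$. It is therefore a positive eigenvector of $T(1,1)$ with eigenvalue $2\cos\omega$, and so $\Phi(1,1)>0$. Letting $g$ decrease to $2\cos\omega$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{audenaert}
K.~M.~R. Audenaert, J.~Calsamiglia, R.~Mu\~noz-Tapia, E.~Bagan, Ll.~Masanes, A.~Ac\'in, and F.~Verstraete, ``Discriminating states: The quantum Chernoff bound,'' \emph{Phys. Rev. Lett.}, vol.~98, 160501, 2007.

\bibitem{nussbaum}
M.~Nussbaum and A.~Szko{\l}a, ``The Chernoff lower bound for symmetric quantum hypothesis testing,'' \emph{Ann. Statist.}, vol.~37, pp.~1040--1057, 2009.

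\bibitem{hayashi}
M.~Hayashi, ``Discrimination of two channels by adaptive methods and its application to quantum system,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3807--3820, 2009.

\bibitem{wilde}
M.~M. Wilde, M.~Berta, C.~Hirche, and E.~Kaur, ``Amortized channel divergence for asymptotic quantum channel discrimination,'' \emph{Lett. Math. Phys.}, vol.~110, pp.~2277--2336, 2020.

\bibitem{salek}
F.~Salek, M.~Hayashi, and A.~Winter, ``Usefulness of adaptive strategies in asymptotic quantum channel discrimination,'' \emph{Phys. Rev. A}, vol.~105, 022419, 2022.

\bibitem{harrow}
A.~W. Harrow, A.~Hassidim, D.~W. Leung, and J.~Watrous, ``Adaptive versus nonadaptive strategies for quantum channel discrimination,'' \emph{Phys. Rev. A}, vol.~81, 032339, 2010.

\bibitem{switch}
G.~Chiribella, G.~M. D'Ariano, P.~Perinotti, and B.~Valiron, ``Quantum computations without definite causal structure,'' \emph{Phys. Rev. A}, vol.~88, 022318, 2013.

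\bibitem{oreshkov}
O.~Oreshkov, F.~Costa, and \v{C}.~Brukner, ``Quantum correlations with no causal order,'' \emph{Nat. Commun.}, vol.~3, 1092, 2012.

\bibitem{bavaresco}
J.~Bavaresco, M.~Murao, and M.~T. Quintino, ``Strict hierarchy between parallel, sequential, and indefinite-causal-order strategies for channel discrimination,'' \emph{Phys. Rev. Lett.}, vol.~127, 200504, 2021.

\bibitem{kurdzialek}
S.~Kurdzia{\l}ek, W.~G\'orecki, F.~Albarelli, and R.~Demkowicz-Dobrza\'nski, ``Using adaptiveness and causal superpositions against noise in quantum metrology,'' \emph{Phys. Rev. Lett.}, vol.~131, 090801, 2023.

\bibitem{zhu}
C.~Zhu and X.~Wang, ``Quantum channel Stein theorem beyond definite causal order,'' arXiv:2609.30268, 2026.

\bibitem{combs}
G.~Chiribella, G.~M. D'Ariano, and P.~Perinotti, ``Theoretical framework for quantum networks,'' \emph{Phys. Rev. A}, vol.~80, 022339, 2009.

\bibitem{liu}
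Q.~Liu, Z.~Hu, H.~Yuan, and Y.~Yang, ``Optimal strategies of quantum metrology with a strict hierarchy,'' \emph{Phys. Rev. Lett.}, vol.~130, 070803, 2023.

\bibitem{wechs}
J.~Wechs, H.~Dourdent, A.~A. Abbott, and C.~Branciard, ``Quantum circuits with classical versus quantum control of causal order,'' \emph{PRX Quantum}, vol.~2, 030335, 2021.

\bibitem{li}
K.~Li, ``Discriminating quantum states: The multiple Chernoff distance,'' \emph{Ann. Statist.}, vol.~44, pp.~1661--1679, 2016.

\bibitem{ebler}
G.~Chiribella and D.~Ebler, ``Optimal quantum networks and one-shot entropies,'' \emph{New J. Phys.}, vol.~18, 093053, 2016.

\bibitem{hoeffding}
W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, pp.~369--401, 1965.

\bibitem{chiribella12}
G.~Chiribella, ``Perfect discrimination of no-signalling channels via quantum superposition of causal structures,'' \emph{Phys. Rev. A}, vol.~86, 040301(R), 2012.

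\bibitem{fang}
K.~Fang, O.~Fawzi, R.~Renner, and D.~Sutter, ``Chain rule for the quantum relative entropy,'' \emph{Phys. Rev. Lett.}, vol.~124, 100501, 2020.

\bibitem{huang}
Z.~Huang and M.~M. Wilde, ``Geometric R\'enyi divergence and RLD Fisher information under quantum processes without definite causal order,'' arXiv:2610.39217, 2026.

\end{thebibliography}

\end{document}
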